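\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mdim}{{\rm mdim}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Map}{{\rm Map}}
\newcommand{\rM}{{\rm M}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}

\begin{document}

\title{Sofic Mean Dimension Without Quasi-tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Li's theorem that the sofic mean dimensions, topological and metric, agree with the classical ones for actions of countably infinite amenable groups. A single random ordering replaces the quasi-tiling machinery, and a count of subintervals of $[0,1)$ replaces the dimension theory.
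\end{abstract}

\maketitle

\section{Introduction} \label{S-introduction}

Mean dimension measures how many real parameters per group element are needed to describe an orbit. It is due to Gromov \cite{Gromov}. Lindenstrauss and Weiss \cite{LW} built its theory for actions of amenable groups, in a topological version and a metric version.

After entropy had been extended to actions of sofic groups by Bowen \cite{Bowen} and by Kerr and Li \cite{KL11}, Li \cite{Li} defined both mean dimensions for such actions. His main result is that the new invariants generalize the old ones. The topological versions agree for every countably infinite amenable group \cite[Theorem 3.1]{Li}, and the metric versions agree for every countable amenable group \cite[Theorem 5.1]{Li}. Jin and Qiao \cite{JQ} have since studied the topological invariant for finite groups, and Liang \cite{Liang} has treated conditional mean dimension. We know of no simplification of the original argument.

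That argument rests on the Rokhlin lemma for sofic approximations \cite[Lemma 4.6]{KL13}, which comes from the Ornstein-Weiss construction of quasi-tilings by F{\o}lner sets of many different scales \cite{OW}. Its topological part also uses the description of the dimension of a cover by compatible maps, and the sum and product theorems for covering dimension.

Our purpose is to prove both theorems, in full generality, with none of these tools. We need only the F{\o}lner condition, partitions of unity, and the shrinking of finite open covers. The proof has two ingredients.

The first is a one-step partition of the finite set on which the group approximately acts. Fix one F{\o}lner set, order the points at random, and attach each point to the first center whose copy of the F{\o}lner set contains it. No induction on scales is involved, and no point is left over. The device is borrowed from min-wise hashing \cite{BCFM} and random partitions of metric spaces \cite{CKR}. Its conclusion is a form of the known hyperfiniteness of sofic approximations of amenable groups \cite[Proposition 4.1]{ES}.

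The second is that the order of open covers is subadditive point by point. This sharpening of \cite[Corollary 2.5]{LW} appears in work of Meyerovitch \cite[Section 2]{Meyerovitch}, who proves it using nerves and applies it to a different invariant. We prove it by writing down the refinement.

We keep two ideas of Li: translating the pieces of a partition apart inside the group for the lower bound, and recording separately the few coordinates where a map is far from equivariant for the upper bound.

The partition is constructed in Section~\ref{S-partition}. The topological theorem is proved in Section~\ref{S-top} and the metric theorem in Section~\ref{S-metric}. The classical invariants are defined by means of the Ornstein-Weiss convergence lemma, which is quoted in \cite{Li} and is usually derived from quasi-tilings as well. So that they do not enter by this route, Section~\ref{S-OW} gives a direct proof of that lemma.

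Here are our conventions. Throughout, $G$ is a countable amenable group with identity $e_G$, acting continuously on a nonempty compact metrizable space $X$. We write $[d]=\{1,\dots,d\}$.

\begin{definition} \label{D-sofic}
A {\it sofic approximation sequence} is a sequence $\Sigma$ of maps $\sigma_i:G\to\Sym(d_i)$, with $d_i\to\infty$, such that for all $s,t,u\in G$ with $t\ne u$ the proportion of $b\in[d_i]$ satisfying
\[
\sigma_i(s)\sigma_i(t)b=\sigma_i(st)b \quad\text{and}\quad \sigma_i(t)b\ne\sigma_i(u)b
\]
tends to $1$.
\end{definition}

We fix such a $\Sigma$. When the index $i$ is understood we write $\sigma$, $d$ and $\sigma_s$ for $\sigma_i$, $d_i$ and $\sigma_i(s)$. For a continuous pseudometric $\rho$ on $X$, a nonempty finite $K\subseteq G$ and $\delta>0$, let $\Map(\rho,K,\delta,\sigma)$ be the compact set of all $\varphi\in X^{[d]}$ with
\[
\sum_{a\in[d]}\rho\big(\varphi(\sigma_sa),s\varphi(a)\big)^2\le\delta^2d\qquad\text{for all }s\in K.
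\]

\section{Random Partitions} \label{S-partition}

This section cuts $[d]$ into pieces modeled on finite subsets of $G$, and relates the pieces to the spaces $\Map(\rho,K,\delta,\sigma)$.

For finite $K,T\subseteq G$ put $\partial_KT=\{t\in T:Kt\not\subseteq T\}$. Each of $|\partial_KT|$ and $|KT\setminus T|$ is at most $|K|$ times the other. So amenability says that for every finite $K$ and $\gamma>0$ some nonempty finite $T$ has $|\partial_KT|\le\gamma|T|$. Limits {\it as $T$ becomes invariant} are taken over these sets, as $K$ grows and $\gamma$ decreases to $0$.

Call a real function $f$ on the finite subsets of $G$ {\it admissible} if
\[
f(\emptyset)=0,\qquad f(S)\le f(S\cup T)\le f(S)+f(T),\qquad f(Ts)=f(T)
\]
for all finite $S,T\subseteq G$ and $s\in G$. The Ornstein-Weiss lemma (Lemma~\ref{L-OW}) says that $f(T)/|T|$ then has a limit $\lambda(f)$ as $T$ becomes invariant. Consequently, for every $\theta>0$ there are a finite $K\subseteq G$ and $M\ge0$ such that
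\begin{equation} \label{E-limit}
\big|f(T)-\lambda(f)|T|\big|\le\theta|T|+M|\partial_KT|\qquad\text{for all finite }T\subseteq G.
\end{equation}
Indeed, for suitable $K$ and $\gamma$ the first term suffices when $|\partial_KT|\le\gamma|T|$. The left side never exceeds $f(\{e_G\})|T|$, so $M=f(\{e_G\})/\gamma$ handles all other $T$.

\begin{definition} \label{D-partition}
Let $F\subseteq G$ be nonempty and finite. An {\it $F$-partition} for $\sigma$ is a pair of maps $c:[d]\to[d]$ and $g:[d]\to F$ such that
\[
a=\sigma_{g(a)}c(a)\qquad\text{for all }a\in[d].
\]
Its {\it shapes} are the possibly empty sets $T_b=\{g(a):c(a)=b\}\subseteq F$, for $b\in[d]$. A point $a$ is {\it $K$-interior} if
\[
c(\sigma_sa)=c(a)\quad\text{and}\quad g(\sigma_sa)=sg(a)\qquad\text{for all }s\in K.
\]
\end{definition}

Thus $c(a)$ is the center of the piece containing $a$, and $g(a)$ is the position of $a$ relative to that center. The pair $(g(a),c(a))$ determines $a$, so $\sum_b|T_b|=d$.

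\begin{lemma} \label{L-partition}
Let $f$ be admissible, $K\subseteq G$ finite, and $\theta>0$. There is a nonempty finite $F\subseteq G$ such that, for all large $i$, the map $\sigma=\sigma_i$ has an $F$-partition for which
\begin{enumerate}
\item[(i)] all but at most $\theta d$ points are $K$-interior;
\item[(ii)] $\big|\sum_bf(T_b)-\lambda(f)d\big|\le\theta d$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to obtain (i) for all $K$ and $\theta$. For if $a$ is $K$-interior then $g(a)\notin\partial_KT_{c(a)}$, so $\sum_b|\partial_KT_b|$ is at most the number of points that are not $K$-interior. Hence (ii) follows by summing \eqref{E-limit}, with $\theta/2$ for $\theta$, over the shapes of a partition that satisfies (i) with a larger $K$ and a smaller $\theta$.

Choose $F$ with $\sum_{s\in K}|F\triangle s^{-1}F|\le\theta|F|/2$. Write $\sigma_t^{-1}$ for the inverse of the permutation $\sigma_t$. Call $a\in[d]$ {\it good} if the points $\sigma_t^{-1}a$, for $t\in F\cup K^{-1}F$, are distinct, and
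\[
\sigma_{st}^{-1}(\sigma_sa)=\sigma_t^{-1}a\qquad\text{for all }s\in K,\ t\in s^{-1}F.
\]
The substitution $a=\sigma_tb$ turns each of these finitely many requirements into one from Definition~\ref{D-sofic}. So for large $i$ all but at most $\theta d/2$ points are good.

Give $[d]$ a uniformly random linear order. For every $a\in[d]$, let $c(a)$ be the least element of $N(a)=\{\sigma_t^{-1}a:t\in F\}$, and pick $g(a)\in F$ with $c(a)=\sigma_{g(a)}^{-1}a$. This is an $F$-partition.

Let $a$ be good and $s\in K$. The map $t\mapsto\sigma_t^{-1}a$ is injective on $F\cup s^{-1}F$, and it takes $F$ onto $N(a)$ and $s^{-1}F$ onto $N(\sigma_sa)$. The element $t$ with the least image is uniformly distributed in $F\cup s^{-1}F$. Whenever it lies in $F\cap s^{-1}F$, we have
\[
c(a)=\sigma_t^{-1}a=c(\sigma_sa),\qquad g(a)=t,\qquad g(\sigma_sa)=st.
\]
Therefore a good point fails to be $K$-interior with probability at most $\sum_{s\in K}|F\triangle s^{-1}F|/|F|\le\theta/2$. The expected number of points that are not $K$-interior is then at most $\theta d$, and so some order gives (i).
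\end{proof}

An $F$-partition lets us spread a tuple $x=(x_b)\in X^{[d]}$ from the centers over the pieces, and measure how far a map $\varphi\in X^{[d]}$ is from arising in this way. Given a continuous pseudometric $\rho$, put
\[
\varphi_x(a)=g(a)x_{c(a)},\qquad r_a(\varphi)=\rho\big(\varphi(a),g(a)\varphi(c(a))\big).
\]

\begin{lemma} \label{L-maps}
Fix an $F$-partition for $\sigma$, and let $\theta,\delta,\eta>0$.
\begin{enumerate}
\item[(a)] If all but at most $\theta d$ points are $K$-interior and $\theta\,\diam(X,\rho)^2\le\delta^2$, then $\varphi_x\in\Map(\rho,K,\delta,\sigma)$ for every $x\in X^{[d]}$.
\item[(b)] If $|F|\delta^2\le\theta\eta^2$ and $\varphi\in\Map(\rho,F,\delta,\sigma)$, then $r_a(\varphi)>\eta$ for at most $\theta d$ points $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $\varphi_x(\sigma_sa)=s\varphi_x(a)$ when $a$ is $K$-interior and $s\in K$. For (b), the injectivity of $a\mapsto(g(a),c(a))$ gives
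\[
\sum_ar_a(\varphi)^2\le\sum_{t\in F}\sum_{b\in[d]}\rho\big(\varphi(\sigma_tb),t\varphi(b)\big)^2\le|F|\delta^2d\le\theta\eta^2d. \qedhere
\]
\end{proof}

\section{Mean Topological Dimension} \label{S-top}

We now compare the two topological invariants, beginning with their definitions. For a finite open cover $\cV$ of a compact metrizable space $Y$ and $y\in Y$, put
\[
\ord(\cV,y)=|\{V\in\cV:y\in V\}|-1,\qquad\ord(\cV)=\max_{y\in Y}\ord(\cV,y).
\]
Let $\cD(\cV)$ be the least order of a finite open cover refining $\cV$, with the value $-\infty$ if $Y$ is empty. Pulling a cover back by a continuous map does not increase $\cD$.

Let $\cU$ be a finite open cover of $X$. Put $\cU^T=\bigvee_{t\in T}t^{-1}\cU$ for finite $T\subseteq G$, with $\cU^\emptyset=\{X\}$. The function $T\mapsto\cD(\cU^T)$ is admissible; its subadditivity follows by applying Lemma~\ref{L-order} below to two refinements of least order. Its limit $\lambda$ is denoted by $\mdim(\cU)$.

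On the sofic side, fix any compatible metric $\rho$ on $X$. Let $\cU^d$ be the cover of $X^{[d]}$ by products of members of $\cU$, and set
\[
\cD_\Sigma(\cU)=\inf_{K,\delta}\,\varlimsup_{i\to\infty}\frac1{d_i}\cD\big(\cU^{d_i}|_{\Map(\rho,K,\delta,\sigma_i)}\big),
\]
the infimum being over nonempty finite $K\subseteq G$ and $\delta>0$. The {\it mean topological dimension} and the {\it sofic mean topological dimension} are
\[
\mdim(X)=\sup_\cU\mdim(\cU),\qquad\mdim_\Sigma(X)=\sup_\cU\cD_\Sigma(\cU).
\]

\begin{theorem} \label{T-top}
Suppose that $G$ is infinite. Then $\cD_\Sigma(\cU)=\mdim(\cU)$ for every finite open cover $\cU$ of $X$. In particular,
\[
\mdim_\Sigma(X)=\mdim(X).
\]
\end{theorem}

The two inequalities are Lemmas~\ref{L-top lower} and \ref{L-top upper}. First comes the pointwise subadditivity of order, for which see also \cite[Section 2]{Meyerovitch}. The refinement in our proof comes from the classical staircase triangulation of a product of simplices.

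\begin{lemma} \label{L-order}
For finite open covers $\cV_1,\dots,\cV_n$ of a nonempty compact metrizable space $Y$,
\[
\cD(\cV_1\vee\dots\vee\cV_n)\le\max_{y\in Y}\sum_{j=1}^n\ord(\cV_j,y).
\]
\end{lemma}

\begin{proof}
List the members of $\cV_j$ as $V_{j,1},V_{j,2},\dots$, and take a partition of unity $p_{j,1},p_{j,2},\dots$ with $p_{j,m}=0$ off $V_{j,m}$. Put $q_{j,m}=p_{j,1}+\dots+p_{j,m}$ and $q_{j,0}=0$. For each tuple of indices $k=(k_1,\dots,k_n)$, the set
\[
W_k=\big\{y\in Y:\max_jq_{j,k_j-1}(y)<\min_jq_{j,k_j}(y)\big\}
\]
is open and contained in $\bigcap_jV_{j,k_j}$.

Fix $y$. For each $j$, the nonempty intervals $[q_{j,m-1}(y),q_{j,m}(y))$ partition $[0,1)$, with at most $\ord(\cV_j,y)$ cut points in $(0,1)$. The tuples $k$ with $y\in W_k$ correspond bijectively to the intervals in the common refinement of these $n$ partitions. So their number is at least $1$ and at most $1+\sum_j\ord(\cV_j,y)$.
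\end{proof}

For the lower bound we move the shapes apart, as in \cite[Lemma 3.5]{Li}. This identifies $[d]$ with one almost invariant subset of $G$.

\begin{lemma} \label{L-top lower}
If $G$ is infinite, then $\cD_\Sigma(\cU)\ge\mdim(\cU)$.
\end{lemma}

\begin{proof}
Let $K$, $\delta$ and $\theta>0$ be given. Choose a finite $K'\supseteq K$ and $\tau>0$ such that $\tau\,\diam(X,\rho)^2\le\delta^2$, and $\cD(\cU^T)\ge(\mdim(\cU)-\theta)|T|$ whenever $|\partial_{K'}T|\le\tau|T|$. For large $i$, Lemma~\ref{L-partition} gives a partition $(c,g)$ in which all but at most $\tau d$ points are $K'$-interior.

As $G$ is infinite, we can successively choose $h_1,\dots,h_d\in G$ so that the sets $T_bh_b$ are pairwise disjoint. Then $\pi(a)=g(a)h_{c(a)}$ is a bijection from $[d]$ onto a set $T\subseteq G$. If $a$ is $K'$-interior, then $s\pi(a)=\pi(\sigma_sa)\in T$ for all $s\in K'$. Hence $|\partial_{K'}T|\le\tau|T|$.

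By Lemma~\ref{L-maps}(a) with $x_b=h_bz$, the continuous map $z\mapsto(\pi(a)z)_{a\in[d]}$ sends $X$ into $\Map(\rho,K,\delta,\sigma)$. It pulls $\cU^d$ back to $\cU^T$, so
\[
\cD\big(\cU^d|_{\Map(\rho,K,\delta,\sigma)}\big)\ge\cD(\cU^T)\ge(\mdim(\cU)-\theta)d.
\]
Since $K$, $\delta$ and $\theta$ were arbitrary, the lemma follows.
\end{proof}

For the upper bound we use one cover for each center, and one correcting cover for each coordinate $a$. The latter has order zero at $\varphi$ unless $r_a(\varphi)$ is large. The set of such $a$ varies with $\varphi$, but Lemma~\ref{L-order} asks only that it always be small.

\begin{lemma} \label{L-top upper}
We have $\cD_\Sigma(\cU)\le\mdim(\cU)$.
\end{lemma}

\begin{proof}
Let $\theta>0$, and take $F$ from Lemma~\ref{L-partition} for $f(T)=\cD(\cU^T)$, $K=\{e_G\}$ and $\theta$. For each $T\subseteq F$, shrink a refinement of $\cU^T$ of least order. This gives a finite open cover $\cV_T$ of $X$ with $\ord(\cV_T)\le f(T)$, each of whose members has its closure inside a member of $\cU^T$. There are finitely many $T$, so by compactness there is $\eta>0$ such that the $2\eta$-neighborhood of $tV$ lies in a member of $\cU$ whenever $t\in T\subseteq F$ and $V\in\cV_T$. Choose $\delta>0$ with $|F|\delta^2\le\theta\eta^2$.

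Let $i$ be large, take the $F$-partition of Lemma~\ref{L-partition}, and put $Y=\Map(\rho,F,\delta,\sigma)$, which we may assume nonempty. For $a,b\in[d]$ define open covers of $Y$ by
\begin{align*}
\cA_b&=\big\{\{\varphi:\varphi(b)\in V\}:V\in\cV_{T_b}\big\},\\
\cB_a&=\big\{\{\varphi:r_a(\varphi)<2\eta\}\big\}\cup\big\{\{\varphi:r_a(\varphi)>\eta,\ \varphi(a)\in U\}:U\in\cU\big\}.
\end{align*}
On each member of $\cA_{c(a)}\vee\cB_a$, the value $\varphi(a)$ stays in a single member of $\cU$. Indeed, either this is imposed by $\cB_a$, or $\varphi(a)$ stays within $2\eta$ of $g(a)V$ for one $V\in\cV_{T_{c(a)}}$. So the join of all the $\cA_b$ and $\cB_a$ refines $\cU^d|_Y$.

Let $\varphi\in Y$. Then $\ord(\cA_b,\varphi)\le f(T_b)$ and $\ord(\cB_a,\varphi)\le|\cU|$. Moreover $\ord(\cB_a,\varphi)=0$ unless $r_a(\varphi)>\eta$, which by Lemma~\ref{L-maps}(b) happens for at most $\theta d$ points $a$. Lemmas~\ref{L-order} and \ref{L-partition}(ii) give
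\[
\cD(\cU^d|_Y)\le\sum_bf(T_b)+|\cU|\theta d\le\big(\mdim(\cU)+\theta+|\cU|\theta\big)d.
\]
Thus $\cD_\Sigma(\cU)\le\mdim(\cU)+(1+|\cU|)\theta$ for every $\theta>0$.
\end{proof}

\begin{remark}
The equality for each cover is a little more than is stated in \cite{Li}, where $\cD_\Sigma(\cU)$ is bounded above by $\mdim(\cV)$ for a cover $\cV$ whose closures refine $\cU$. The hypothesis that $G$ is infinite was used only to choose the $h_b$, and it cannot be dropped \cite[Remark 3.8]{Li}.
\end{remark}

\section{Metric Mean Dimension} \label{S-metric}

The same partitions give the metric theorem. Here $G$ may be finite, and $\rho$ is any continuous pseudometric on $X$.

For finite $T\subseteq G$ put $\rho_T(x,y)=\max_{t\in T}\rho(tx,ty)$, with $\rho_\emptyset=0$. For $\varepsilon>0$, let $f_\varepsilon(T)$ be the logarithm of the least size of an open cover of $X$ by sets of $\rho_T$-diameter less than $\varepsilon$. Taking joins and translates of covers shows that $f_\varepsilon$ is admissible. Put $S(X,\varepsilon,\rho)=\lambda(f_\varepsilon)$.

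A set is {\it $\varepsilon$-separated} if its distinct points are at distance at least $\varepsilon$. For $Y\subseteq X^{[d]}$, let $N_\varepsilon(Y)$ be the largest size of an $\varepsilon$-separated subset of $Y$ for $\rho_\infty(\varphi,\psi)=\max_a\rho(\varphi(a),\psi(a))$, and set
\[
h^\varepsilon_{\Sigma,\infty}(\rho)=\inf_{K,\delta}\,\varlimsup_{i\to\infty}\frac1{d_i}\log N_\varepsilon\big(\Map(\rho,K,\delta,\sigma_i)\big).
\]
The {\it metric mean dimension} and the {\it sofic metric mean dimension} are
\[
\mdim_\rM(X,\rho)=\varliminf_{\varepsilon\to0}\frac{S(X,\varepsilon,\rho)}{|\log\varepsilon|},\qquad
\mdim_{\Sigma,\rM}(X,\rho)=\varliminf_{\varepsilon\to0}\frac{h^\varepsilon_{\Sigma,\infty}(\rho)}{|\log\varepsilon|}.
\]
Their infima over compatible metrics are $\mdim_\rM(X)$ and $\mdim_{\Sigma,\rM}(X)$.

\begin{theorem} \label{T-metric}
For every continuous pseudometric $\rho$ on $X$,
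\[
\mdim_{\Sigma,\rM}(X,\rho)=\mdim_\rM(X,\rho).
\]
Consequently $\mdim_{\Sigma,\rM}(X)=\mdim_\rM(X)$.
\end{theorem}

To obtain this, divide the inequalities of the next two lemmas by $|\log\varepsilon|$ and let $\varepsilon\to0$. The counting follows \cite[Section 5]{Li}, with our partition in place of the Rokhlin towers.

\begin{lemma} \label{L-metric lower}
For every $\varepsilon>0$ we have $h^\varepsilon_{\Sigma,\infty}(\rho)\ge S(X,2\varepsilon,\rho)$.
\end{lemma}

\begin{proof}
Given $K$ and $\delta$, let $\theta>0$ satisfy $\theta\,\diam(X,\rho)^2\le\delta^2$. For large $i$ take the partition of Lemma~\ref{L-partition} for $f_{2\varepsilon}$, $K$ and $\theta$. Let $E_b$ be a maximal $\varepsilon$-separated subset of $(X,\rho_{T_b})$. The open $\varepsilon$-balls about its points cover $X$, and by compactness so do those of some smaller radius. Hence $\log|E_b|\ge f_{2\varepsilon}(T_b)$.

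If $x,y\in\prod_bE_b$ are distinct, then $\rho_\infty(\varphi_x,\varphi_y)=\max_b\rho_{T_b}(x_b,y_b)\ge\varepsilon$. By Lemma~\ref{L-maps}(a), therefore,
\[
\log N_\varepsilon\big(\Map(\rho,K,\delta,\sigma)\big)\ge\sum_bf_{2\varepsilon}(T_b)\ge\big(S(X,2\varepsilon,\rho)-\theta\big)d.
\]
Divide by $d$, and let $i\to\infty$ and then $\theta\to0$.
\end{proof}

\begin{lemma} \label{L-metric upper}
For every $\varepsilon>0$ we have $h^\varepsilon_{\Sigma,\infty}(\rho)\le S(X,\varepsilon,\rho)$.
\end{lemma}

\begin{proof}
Fix a finite cover $\cU$ of $X$ by sets of $\rho$-diameter less than $\varepsilon$. Let $0<\theta<1$, and take $F$ from Lemma~\ref{L-partition} for $f_\varepsilon$, $\{e_G\}$ and $\theta$. For each $T\subseteq F$ let $\cV_T$ be a cover realizing $f_\varepsilon(T)$. Choose $\eta>0$ so that, for all $T\subseteq F$, the members of $\cV_T$ have $\rho_T$-diameter less than $\varepsilon-2\eta$. Choose $\delta>0$ with $|F|\delta^2\le\theta\eta^2$.

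Let $i$ be large and take the $F$-partition of Lemma~\ref{L-partition}. For $\varphi\in\Map(\rho,F,\delta,\sigma)$, record a member of $\cV_{T_b}$ containing $\varphi(b)$ for each $b$, the set $B=\{a:r_a(\varphi)>\eta\}$, and a member of $\cU$ containing $\varphi(a)$ for each $a\in B$. If $\varphi$ and $\psi$ have the same record, then $\rho(\varphi(a),\psi(a))<\varepsilon$ for all $a$. This is clear for $a\in B$, and for $a\notin B$ the distance is less than $\eta+(\varepsilon-2\eta)+\eta$.

So $N_\varepsilon(\Map(\rho,F,\delta,\sigma))$ is at most the number of records. Since $|B|\le\theta d$ by Lemma~\ref{L-maps}(b), this number is at most
\[
\prod_b|\cV_{T_b}|\cdot\sum_{j\le\theta d}\binom dj|\cU|^j\le e^{(S(X,\varepsilon,\rho)+\theta)d}\,\theta^{-\theta d}(1+\theta|\cU|)^d,
\]
where we used $\theta^{j-\theta d}\ge1$ for $j\le\theta d$. Thus
\[
h^\varepsilon_{\Sigma,\infty}(\rho)\le S(X,\varepsilon,\rho)+\theta\big(1+|\log\theta|+|\cU|\big),
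\]
and we let $\theta\to0$.
\end{proof}

\section{The Ornstein-Weiss Lemma} \label{S-OW}

Finally we prove that the limits defining the classical invariants exist. The result is well known; see \cite{OW}, \cite[1.3.1]{Gromov} and \cite[Theorem 6.1]{LW}. The usual proofs cover a small fraction of a large set by translates of a F{\o}lner set, and then repeat this at other scales. One such step is enough if the uncovered part is estimated by the upper limit. We choose the translates at random, as Lindenstrauss does in \cite{Lindenstrauss}. Nothing proved in the preceding sections is used.

\begin{lemma} \label{L-OW}
If $f$ is admissible, then $f(T)/|T|$ converges as $T$ becomes invariant.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be the upper and lower limits, and let $\theta,p\in(0,1)$. There are $K$ and $\gamma>0$ with $f(T)\le(\alpha+\theta)|T|$ whenever $|\partial_KT|\le\gamma|T|$. Since $0\le f(T)\le f(\{e_G\})|T|$, putting $M=f(\{e_G\})/\gamma$ gives
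\[
f(T)\le(\alpha+\theta)|T|+M|\partial_KT|\qquad\text{for all finite }T.
\]
Choose a nonempty finite $F$ with $f(F)\le(\beta+\theta)|F|$ and $M|K^{-1}F\setminus F|\le\theta|F|$.

Given a nonempty finite $A\subseteq G$, form $C\subseteq F^{-1}A$ by keeping each point independently with probability $p/|F|$, and put $R=A\setminus FC$. Each point of $A$ lies in $R$ with probability $(1-p/|F|)^{|F|}\le e^{-p}$. Also $\partial_KR\subseteq\partial_KA\cup(K^{-1}F\setminus F)C$, so
\[
f(A)\le|C|f(F)+f(R)\le(\beta+2\theta)|F||C|+(\alpha+\theta)|R|+M|\partial_KA|.
\]
Taking expectations,
\[
f(A)\le(\beta+2\theta)p|F^{-1}A|+(\alpha+\theta)e^{-p}|A|+M|\partial_KA|.
\]
Divide by $|A|$, take the upper limit as $A$ becomes invariant, and let $\theta\to0$. This gives $\alpha(1-e^{-p})\le\beta p$. Dividing by $p$ and letting $p\to0$, we get $\alpha\le\beta$.
\end{proof}

\end{document}
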